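\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\ax}[1]{\textbf{(#1)}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\err}{\mathsf{e}}
\newcommand{\id}{\mathsf{i}}
\newcommand{\fst}{\mathsf{p}_0}
\newcommand{\snd}{\mathsf{p}_1}
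\newcommand{\inl}{\mathsf{l}}
\newcommand{\inr}{\mathsf{r}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\flag}{\operatorname{flag}}
\newcommand{\mem}{\mathrel{\varepsilon}}

\title{Strict universes need not lift to sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gratzer, Shulman and Sterling showed that Grothendieck universes lift from the
category of sets to universes with \emph{realignment} in every Grothendieck
topos, and conjectured that realignment lifts in the same way over an arbitrary
elementary base topos. Streicher had earlier asked whether a universe in a topos
suffices to build an internal model of IZF. We refute the conjecture, and we
answer Streicher's question negatively for models closed under subsets.

Both results come from one construction. From a countable transitive model of
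the universe axiom we build an elementary topos in which every map belongs to a
cumulative hierarchy of universes with realignment, and whose double negation
sheaves are exactly the sets, even if there is no inaccessible cardinal. The
sheaves may also be taken to be the sets of rank below a countable ordinal. Then
no universe of sheaves contains the natural numbers, with or without
realignment. We further deduce that realignment does not imply descent, and that
no supply of strict universes proves the negative translation of Borel
determinacy.
\end{abstract}

\tableofcontents

\section{Introduction}

In the category of sets, a universe containing the natural numbers amounts to a
strongly inaccessible cardinal. Streicher~\cite{Str} isolated elementary axioms
that make sense of universes in any topos, and an inaccessible cardinal is known
to provide universes in presheaf, sheaf and realizability topoi~\cite{HS,Str}.
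The semantics of type theory asks in addition for \emph{realignment}, the
ability to extend a partial choice of codes~\cite{Shu,OP}. Gratzer, Shulman and
Sterling~\cite{GSS} obtained such strict universes in all Grothendieck topoi,
again from inaccessible cardinals and with free use of choice.

Once universes have been axiomatized, one can forget the cardinal and ask how
much of its force the axioms retain. Two forms of this question have been left
open.

\begin{enumerate}
\item \emph{Are universes stable under passage to sheaves?} The last section
of~\cite{GSS} considers a universe in an arbitrary elementary topos. It asserts
that this induces a universe of sheaves on any small internal site, and
conjectures that realignment lifts to any topos bounded over the base.

\item \emph{Do universes give set theory?} Streicher~\cite{Str} asked whether a
topos with a universe allows one to construct an internal model of
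intuitionistic Zermelo--Fraenkel set theory, IZF.
\end{enumerate}

There were reasons to expect positive answers. Sheaves and models of set theory
are both available in algebraic set theory, where small maps satisfy further
axioms of descent and collection~\cite{JM,BM}. Carneiro~\cite{Car} has recently
shown that, given excluded middle, type-theoretic universes prove the
consistency of ZF without any choice principle. The constructive obstruction to
realignment found by Swan~\cite{Swa} concerns one particular generic map.

We show that the axioms retain much less than this suggests. A topos can have
strict universes containing every one of its maps, while its double negation
sheaves form a short initial segment of the cumulative hierarchy of sets.

\subsection{Elementary axioms for universes}

We keep the numbering of~\cite{GSS}. For a class $\U$ of maps in an elementary
topos, consider the following conditions.

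\begin{description}
\item[(U1)] Pullbacks of maps in $\U$ are in $\U$.
\item[(U2)] Every monomorphism is in $\U$.
\item[(U3)] Composites of maps in $\U$ are in $\U$.
\item[(U4)] For $f:A\to I$ and $g:B\to A$ in $\U$, the dependent product $f_*g$
is in $\U$.
\item[(U5)] Every map in $\U$ is a pullback of one \emph{generic} map
$\pi:E\to U$ in $\U$.
\item[(U6)] The map $\Omega\to 1$ is in $\U$.
\item[(U7)] (Descent) A map is in $\U$ if its pullback along some epimorphism is.
\item[(U8)] (Realignment) For $f:A\to I$ in $\U$ and any monomorphism
$m:J\rightarrowtail I$, every cartesian square $m^*f\to\pi$ extends to a
cartesian square $f\to\pi$.
\end{description}

\begin{definition}
A \emph{universe} is a class satisfying \ax{U1--5}. We call it \emph{strict} if
it also satisfies \ax{U6} and comes with a generic map satisfying \ax{U8}. An
object $A$ is \emph{small} if $A\to 1$ is in the class. A \emph{cumulative
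hierarchy} is a sequence of strict universes $(\U_n,\pi_n:E_n\to U_n)$ with
cartesian monomorphisms $\pi_n\rightarrowtail\pi_{n+1}$, such that $U_n$ is
small for $\U_{n+1}$.
\end{definition}

In a cumulative hierarchy the codes for connectives can be chosen to commute
with the inclusions~\cite[\S1.2]{GSS}, as Martin-L\"of type theory requires.

\subsection{Universes without inaccessible cardinals}

Let $M$ be a countable transitive model of ZFC in which the inaccessible
cardinals are unbounded. Write $\theta$ for its height, a countable ordinal, and
$\Set_\theta$ for the category of sets of cardinality less than $\beth_\theta$.

\begin{theorem}\label{thm:main}
Let $\Sc$ be either $\Set$ or $\Set_\theta$. There is an elementary topos $\E$
with a natural numbers object $\N$ such that:
\begin{enumerate}
\item every map of $\E$ belongs to a strict universe in which $\N$ is small, and
every strict universe is the first term of a cumulative hierarchy;
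\item the topos of $\neg\neg$-sheaves in $\E$ is equivalent to $\Sc$.
\end{enumerate}
\end{theorem}

The difficulty is closure under dependent sums. Our universes are indexed by
cardinals $\kappa$ that are inaccessible in $M$ but really countable, so there
are countable families of small objects with no bound below $\kappa$. We must
keep these families out of the universe while retaining all of $\Sc$.

We do this by a form of modified realizability, in which a proposition has a set
of \emph{potential} realizers and a subset of \emph{actual} ones. The potential
realizers must be given in $M$, whereas the actual ones are arbitrary. Double
negation sees only whether an actual realizer exists, and so recovers $\Sc$. On
the other hand, a realizer of ``$x$ has rank below $\beta$'' that is actual for
one $\beta$ turns out to be actual for every $\beta$ at which it is potential.
Hence $M$ can compute bounds for families that it cannot see.

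Several ingredients are old. Modified realizability is due to
Kreisel~\cite{Kre}; for its topos see van Oosten~\cite{vO97}. Our default
realizer behaves like an exception, as in P\'edrot and Tabareau~\cite{PT}.
Hierarchies of names in realizability are familiar from McCarty~\cite{McC}. The
closest earlier result we know is the separation of replacement from collection
by Friedman and \v{S}\v{c}edrov~\cite{FS}, whose Kripke model suggested using a
set-sized model to bound ranks. A two-stage Kripke model would not suffice here,
since its double negation sheaves are the upper stage.

\subsection{Structure of the paper}

\textbf{Section~\ref{sec:coding}} gives four internal axioms on an object and
its bounded subsets that produce a strict universe in any topos.

\textbf{Section~\ref{sec:topos}} constructs $\E$ and computes its double negation
sheaves.

\textbf{Section~\ref{sec:main}} verifies the four axioms in $\E$, completing the
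proof of Theorem~\ref{thm:main}.

\textbf{Section~\ref{sec:apps}} draws the consequences for sheaves, descent,
models of IZF and Borel determinacy.

\paragraph{Foundational assumptions.}
We work in ZFC and assume only that $M$ exists. This follows from the existence
of an inaccessible limit of inaccessible cardinals, but it does not imply that
there is any inaccessible cardinal. Arguments in the internal language of a
topos are intuitionistic.

\section{Strict universes from bounded subsets}\label{sec:coding}

In this section we work in the internal language of an arbitrary elementary
topos.

\subsection{Bounded codings}

\begin{definition}\label{def:coding}
A \emph{bounded coding} consists of an object $W$, a subobject
$\B\subseteq\Omega^W$ whose elements are called \emph{bounded} sets, and a map
$\Omega\times\B\to W$ written $(p,S)\mapsto\code{S}_p$, subject to the following
axioms.
\begin{description}
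\item[(B1)] The empty set and the singletons are bounded, and bounded sets are
closed under subsets and binary unions.
\item[(B2)] If $S$ is bounded and $T:S\to\B$ is a function, then
$\bigcup_{w\in S}T(w)$ is bounded.
\item[(B3)] We have $\code{S}_p=\code{T}_q$ if and only if
\[
p=q\ \wedge\ \forall w\in S.\,(p\vee w\in T)\ \wedge\
\forall w\in T.\,(p\vee w\in S).
\]
\item[(B4)] If $S$ is bounded, so is
$\{\code{T}_p\mid p\in\Omega,\ T\subseteq S\}$.
\end{description}
\end{definition}

Thus $\code{S}_p$ forgets $S$ exactly where $p$ holds. This will give
realignment.

\begin{notation}
We write $\code{S}=\code{S}_\bot$ and $\infty=\code{\emptyset}_\top$. By
\ax{B3}, the map $\code{-}:\B\to W$ is injective, and $\code{S}_\top=\infty$ for
every bounded $S$. Kuratowski's formula gives an injective pairing
$W\times W\to W$:
\[
(v,w)=\code{\{\code{\{v\}},\code{\{v,w\}}\}}.
\]
\end{notation}

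\begin{construction}
A \emph{chart} for $f:A\to I$ is a map $j:A\to W$ that is injective on each
fiber $A_i$ and for which each $j(A_i)$ is bounded. Let $\U_W$ be the class of
maps that have a chart.
\end{construction}

If $f$ has a chart, then \ax{B2} shows that any $A_i$-indexed union of bounded
sets is bounded. In particular, every function $A_i\to W$ has bounded image.

\begin{lemma}\label{lem:u1-4}
The class $\U_W$ satisfies \ax{U1--4} and \ax{U6}.
\end{lemma}

\begin{proof}
Charts restrict along cartesian squares. The constant map $\infty$ is a chart
for any monomorphism. By \ax{B3} and \ax{B4}, the map
$p\mapsto\code{\emptyset}_p$ is a chart for $\Omega\to1$.

Let $j$ and $k$ be charts for $f:A\to I$ and $g:B\to A$. The map
$l(b)=(j(gb),k(b))$ is injective on each fiber of $fg$. It sends the fiber over
$i$ to the bounded set $S_i=\bigcup_{a\in A_i}l(B_a)$, which proves \ax{U3}. For
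\ax{U4}, send a section $s$ of $g$ over $A_i$ to
$\code{\{l(sa)\mid a\in A_i\}}$. This is injective because a section is
determined by its image. Its values are codes of subsets of $S_i$, so they form
a bounded set by \ax{B4}.
\end{proof}

\subsection{A generic map with realignment}

\begin{construction}
Define
\[
W_*=\{S\in\B\mid\infty\in S\},\qquad
U=\bigl\{u\subseteq W_*\bigm|\{\code{S}\mid S\in u\}\in\B\bigr\},
\]
and let $\pi:\{(u,S)\mid u\in U,\ S\in u\}\to U$ be the projection.
\end{construction}

\begin{theorem}\label{thm:coding}
The class $\U_W$ is a strict universe with generic map $\pi$.
\end{theorem}

\begin{proof}
The map $(u,S)\mapsto\code{S}$ is a chart for $\pi$. Let $f:A\to I$ have a chart
$j$. Cartesian squares $f\to\pi$ correspond bijectively to fiberwise injective
maps $k:A\to W_*$. The base of the square is $i\mapsto k(A_i)$, which lands in
$U$ because every function $A_i\to W$ has bounded image. The correspondence
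commutes with restriction to subobjects of $I$.

For \ax{U8} we are therefore given $J\subseteq I$ and a fiberwise injective map
$k:A|_J\to W_*$, and must extend it to $A$. For $a\in A_i$, let $p$ be the
proposition $i\in J$ and put
\[
l(a)=\{\infty\}\ \cup\ \{\code{\{ja\}}_p\}\ \cup\ \{w\mid p\wedge w\in k(a)\}.
\]
The last set is a union of bounded sets indexed by a subsingleton, so
$l(a)\in W_*$. If $p$ holds then $\code{\{ja\}}_p=\infty\in k(a)$, and hence
$l(a)=k(a)$.

Suppose that $a,a'\in A_i$ and $l(a)=l(a')$. Then $\code{\{ja\}}_p$ lies in one
of the three parts of $l(a')$. In the first and third cases $p$ holds. In the
second, \ax{B3} gives $p\vee ja=ja'$. If $p$ holds then $k(a)=k(a')$, so in
every case $a=a'$. This proves \ax{U8}, and the case $J=\emptyset$ is \ax{U5}.
\end{proof}

\begin{lemma}\label{lem:small}
In a strict universe, subquotients of small objects are small, and every map
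with small domain belongs to the universe.
\end{lemma}

\begin{proof}
Subobjects of small objects are small by \ax{U2} and \ax{U3}. A quotient of a
small object $A$ embeds in $\Omega^A$, which is small by \ax{U1}, \ax{U4} and
\ax{U6}. A map $A\to B$ is a monomorphism $A\to A\times B$ followed by a
pullback of $A\to1$.
\end{proof}

\section{Modified realizability over a transitive model}\label{sec:topos}

Fix $M$ and $\Sc$ as in Theorem~\ref{thm:main}.

\subsection{The base category and the realizers}

\begin{construction}
Let $\G$ be the Artin gluing of the inclusion of the sets of $M$ into $\Sc$. An
object $X$ consists of sets $X^+\in\Sc$ and $X^-\in M$ and a function
$X^+\to X^-$, written $x\mapsto x^-$. A morphism is a commuting pair of
functions $(f^+,f^-)$ with $f^-\in M$. We call $X^+$ the \emph{actual part} and
$X^-$ the \emph{potential part} of $X$.
\end{construction}

The category $\G$ is a topos. Finite limits and sums are formed separately on
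the two parts, and exponentials are given by
\[
(Y^X)^+=\G(X,Y),\qquad (Y^X)^-=\{f\in M\mid f:X^-\to Y^-\}.
\]

\begin{notation}
Let $\Lambda\in M$ be the set of closed untyped $\lambda$-terms modulo
$\beta$-conversion. We write $\id$ for the identity, $\langle s,t\rangle$ for
Church pairs with projections $\fst,\snd$, and $\inl=\lambda sfg.\,fs$ and
$\inr=\lambda sfg.\,gs$ for the injections. Fix a term $\err$ with
$\err=\lambda x.\,\err$, so that $\err\,t=\err$ for all $t$.
\end{notation}

We have $\id\ne\err$. The maps $s\mapsto\inl s$ and $s\mapsto\inr s$ are
injective, as one sees by applying their values to $\id$ twice. Their images are
disjoint and omit $\err$, as one sees by applying their values to constant
functions.

\subsection{The tripos}

\begin{definition}
Let $\Sigma\in\G$ be given by
\[
\Sigma^-=\{P\in M\mid\err\in P\subseteq\Lambda\},\qquad
\Sigma^+=\{(p^+,p^-)\mid p^+\subseteq p^-\in\Sigma^-\}.
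\]
A \emph{predicate} on $X$ is a morphism $\varphi:X\to\Sigma$. It consists of a
family $(\varphi^-(a))_{a\in X^-}$ of sets of \emph{potential realizers}, which
belongs to $M$, together with arbitrary sets
$\varphi^+(x)\subseteq\varphi^-(x^-)$ of \emph{actual realizers} for
$x\in X^+$. We write $\varphi\vdash\psi$ if application of a single
$t\in\Lambda$ maps every $\varphi^-(a)$ into $\psi^-(a)$ and every
$\varphi^+(x)$ into $\psi^+(x)$.
\end{definition}

Put $\top=(\Lambda,\Lambda)$ and $\bot=(\emptyset,\Lambda)$. The binary
connectives are defined pointwise:
\begin{align*}
(p\wedge q)^\pm&=\{t\mid\fst t\in p^\pm,\ \snd t\in q^\pm\},\\
(p\vee q)^-&=\{\err\}\cup\inl p^-\cup\inr q^-,
&(p\vee q)^+&=\inl p^+\cup\inr q^+,\\
(p\Rightarrow q)^-&=\{t\mid tp^-\subseteq q^-\},
&(p\Rightarrow q)^+&=\{t\in(p\Rightarrow q)^-\mid tp^+\subseteq q^+\}.
\end{align*}
For a predicate $\varphi$ on $X\times Y$ we put
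\begin{align*}
(\exists y.\varphi)^-(a)&=\{\err\}\cup\bigcup_{b\in Y^-}\varphi^-(a,b),
&(\exists y.\varphi)^+(x)&=\bigcup_{y\in Y^+}\varphi^+(x,y),\\
(\forall y.\varphi)^-(a)&=\bigcap_{b\in Y^-}\varphi^-(a,b),
&(\forall y.\varphi)^+(x)&=(\forall y.\varphi)^-(x^-)\cap
\bigcap_{y\in Y^+}\varphi^+(x,y).
\end{align*}
The potential parts are defined by bounded formulas from potential parts alone,
so they belong to $M$. Finally, a subobject $A\subseteq X$ in $\G$ determines a
\emph{basic predicate} $\chi_A$:
\[
\chi_A^-(a)=\{\err\}\cup\{\id\mid a\in A^-\},\qquad
\chi_A^+(x)=\{\id\mid x\in A^+\}.
\]
Equality is the basic predicate of the diagonal.

\begin{remark}\label{rem:guard}
A realizer $u\in\chi_A^-(a)$ acts as a guard. For any $t$, either $ut=\err$,
which is a potential realizer of everything, or $a\in A^-$ and $ut=t$. The
second case applies whenever $u$ is actual. For example,
$u\mapsto(\fst u)(\snd u)$ realizes $\chi_A\wedge\chi_B\vdash\chi_{A\cap B}$. It
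follows that Horn clauses valid in $\G$ remain valid for basic predicates.
\end{remark}

\begin{lemma}
Predicates and entailment form a tripos over $\G$.
\end{lemma}

\begin{proof}
All the operations commute strictly with substitution. The usual
$\lambda$-terms realize the rules for $\top$, $\wedge$ and $\Rightarrow$ on both
parts at once, and the adjunction for $\forall$ leaves realizers unchanged. The
requirement that an actual realizer of an implication or a universal statement
be potential is met because actual realizers of the hypotheses are potential.

The term $\err$ realizes $\bot\vdash\varphi$. Disjunctions are introduced by
$\inl$ and $\inr$. If $s$ and $t$ realize $\varphi\vdash\rho$ and
$\psi\vdash\rho$, then $u\mapsto ust$ realizes $\varphi\vee\psi\vdash\rho$,
since it sends $\err$ to $\err$. If $Y^-$ is nonempty, the term $\err$ adjoined
in $\exists y.\varphi$ is redundant, and the adjunction for $\exists$ leaves
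realizers unchanged. If $Y^-$ is empty, then $\err$ realizes every entailment
from $\exists y.\varphi$.

Reflexivity of equality is realized by the constant function at $\id$, and
$x=y\wedge\varphi(x)\vdash\varphi(y)$ by $u\mapsto(\fst u)(\snd u)$. Quantifiers
along arbitrary maps are then definable in the usual way. The identity of
$\Sigma$ is a generic predicate.
\end{proof}

Let $\E$ be the topos of partial equivalence relations of this tripos. We use
the following standard properties of that construction~\cite{HJP,Pit,vO08}.

\begin{description}
\item[(E1)] The functor $\Delta:\G\to\E$ sending $X$ to $(X,=)$ preserves finite
limits. Subobjects of $\Delta X$ are predicates on $X$ up to mutual entailment,
compatibly with equality, connectives and quantifiers.
\item[(E2)] Every object of $\E$ is a subquotient of some $\Delta X$.
\item[(E3)] The map $\Delta(\Sigma^X)\to\Omega^{\Delta X}$ classifying
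evaluation is an epimorphism. In particular, so is $\Delta\Sigma\to\Omega$.
\item[(E4)] The topos of $\neg\neg$-sheaves in $\E$ is equivalent to the topos
constructed from the tripos of $\neg\neg$-stable predicates.
\end{description}

When working in the internal language of $\E$ we write $X$ for $\Delta X$.
Applying Remark~\ref{rem:guard} to the object $\mathrm{id}:\omega\to\omega$ of
$\G$, we find an object of $\E$ with an injective endomap that misses a global
element. Hence $\E$ has a natural numbers object.

\subsection{Double negation sheaves}

\begin{proposition}\label{prop:sheaves}
The topos of $\neg\neg$-sheaves in $\E$ is equivalent to $\Sc$.
\end{proposition}

\begin{proof}
We have $\neg p=\top$ when $p^+$ is empty, and $\neg p=\bot$ otherwise. Thus a
predicate on $X$ is $\neg\neg$-stable just when it is equivalent to one whose
potential part is constantly $\Lambda$, and whose actual part is $\Lambda$ on
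some subset of $X^+$ and empty elsewhere. Every subset of $X^+$ occurs, and
entailment between these predicates is inclusion of subsets.

The stable predicates therefore form the tripos $X\mapsto\mathcal{P}(X^+)$. Every
set in $\Sc$ is $X^+$ for an object with $X^-=1$. So the resulting topos is the
category of ordinary partial equivalence relations and functional relations in
$\Sc$, which is equivalent to $\Sc$. Now apply \ax{E4}.
\end{proof}

\section{Main result: every map lies in a strict universe}\label{sec:main}

Fix an object $X\in\G$ with a global element $\ell_0$. Fix also an ordinal
$\kappa$ which, in $M$, is an inaccessible cardinal larger than $|X^-|$. We
construct a bounded coding in $\E$ for which $X$ is small.

\subsection{Ordinals and names}

Let $K\in\G$ be the object $\mathrm{id}:\kappa\to\kappa$, and read $<$ as a
basic predicate on $K\times K$. By Remark~\ref{rem:guard}, it holds in $\E$ that
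$<$ is transitive and that $\max(\beta,\gamma)+1$ lies above both $\beta$ and
$\gamma$.

\begin{lemma}\label{lem:induction}
The relation $<$ on $K$ satisfies well-founded induction in $\E$.
\end{lemma}

\begin{proof}
By \ax{E3} it suffices to realize, for a variable $P:\Sigma^K$, the entailment
\[
\forall\beta.\bigl(\forall\gamma.(\gamma<\beta\Rightarrow P\gamma)
\Rightarrow P\beta\bigr)\ \vdash\ \forall\beta.P\beta.
\]
Use a fixed point combinator to send $h$ to a term $t$ with
$t=h(\lambda u.\,ut)$. Suppose $h$ is potential. If $t$ is potential for
$P\gamma$ whenever $\gamma<\beta$, then $\lambda u.\,ut$ is potential for
$\forall\gamma.(\gamma<\beta\Rightarrow P\gamma)$ by Remark~\ref{rem:guard}.
Hence $t$ is potential for $P\beta$, and by induction this holds for all
$\beta<\kappa$. If $h$ is actual, a second induction of the same form shows that
$t$ is actual for every $P\beta$.
\end{proof}

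\begin{construction}\label{con:names}
By recursion on $\beta<\kappa$ define objects of $\G$
\[
D_\beta=X\times\Sigma\times\Sigma^{D_{<\beta}},
\]
where $D_{<\beta}$ is the disjoint union of the $D_\gamma$ for $\gamma<\beta$,
formed separately on the two parts. The object of \emph{names} is
$D=D_{<\kappa}$.
\end{construction}

The potential parts are defined by a recursion inside $M$. Since $\kappa$ is
inaccessible there, $M$ satisfies $|D^-_{<\beta}|<\kappa$ for all
$\beta<\kappa$. For the actual parts, choose $\xi\ge1$ with
$|X^+|\le\beth_\xi$. As $M$ and $\kappa$ are countable, induction gives
$|D^+_{<\beta}|\le\beth_{\xi+\beta}$ for $\beta\le\kappa$. When
$\Sc=\Set_\theta$ we may take $\xi<\theta$, and then $\xi+\kappa<\theta$. In
either case, all these objects belong to $\G$.

A name $x=(\ell,p,P)$ in the summand $D_\beta$ has a \emph{level}
$\lev x=\beta$, a \emph{label} $\lab x=\ell$ and a \emph{flag} $\flag x=p$.
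These define morphisms from $D$ to $K$, $X$ and $\Sigma$. Let $P_x$ be the
extension of $P$ to $D$ that takes the value $\bot$ outside $D_{<\beta}$. Since
levels depend only on potential parts, $(y,x)\mapsto P_x(y)$ is a predicate on
$D\times D$. We define
\[
y\mem x\quad=\quad(\lev y<\lev x)\wedge P_x(y).
\]

\begin{lemma}\label{lem:comprehension}
The following holds in $\E$. For all $\beta\in K$, $\ell\in X$, $p\in\Omega$ and
$P\subseteq D$ there exists a name $x$ with level $\beta$, label $\ell$ and flag
$p$ such that
\[
\forall y.\,\bigl(y\mem x\Leftrightarrow(\lev y<\beta\wedge y\in P)\bigr).
\]
\end{lemma}

\begin{proof}
By \ax{E3} we may let $p$ and $P$ range over $\Sigma$ and $\Sigma^D$. The
assignment $x=(\ell,p,P|_{D_{<\beta}})$ is a morphism
$K\times X\times\Sigma\times\Sigma^D\to D$ in $\G$. The two sides of the
equivalence have the same realizers wherever $\lev y<\beta$, so the guard
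$u\mapsto(\fst u)\,u$ realizes both implications.
\end{proof}

\subsection{Bounding ranks inside the transitive model}

We next define a predicate $R_\beta(x)$, to be read ``$x$ has rank below
$\beta$''. We give its realizers explicitly, because the argument depends on
their form.

\begin{construction}
By recursion on $\beta<\kappa$ define predicates $R_\beta$ and $Q_\beta$ on $D$:
\begin{gather*}
R_\beta^-(a)=\{\err\}\cup\bigcup_{\gamma<\beta}\inr\,Q_\gamma^-(a),\qquad
R_\beta^+(x)=\bigcup_{\gamma<\beta}\inr\,Q_\gamma^+(x),\\
Q_\beta(x)=\forall y.\,\bigl(y\mem x\Rightarrow\flag x\vee R_\beta(y)\bigr).
\end{gather*}
The potential parts are again defined by recursion in $M$, so both families
assemble into predicates on $D\times K$.
\end{construction}

\begin{lemma}\label{lem:unfold}
In $\E$ we have
$R_\beta(x)\Leftrightarrow\exists\gamma.(\gamma<\beta\wedge Q_\gamma(x))$.
\end{lemma}

\begin{proof}
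The forward implication is realized by
$t\mapsto t\,\err\,(\lambda s.\langle\id,s\rangle)$, which sends $\inr s$ to
$\langle\id,s\rangle$ and $\err$ to $\err$. The converse is realized by the
guard $u\mapsto(\fst u)(\inr(\snd u))$.
\end{proof}

\begin{notation}
For predicates $\varphi,\varphi'$ on an object $Z$, write
$\varphi\rightsquigarrow\varphi'$ if
\[
\varphi^+(z)\cap\varphi'^-(z^-)\subseteq\varphi'^+(z)
\qquad\text{for all }z\in Z^+.
\]
\end{notation}

\begin{lemma}\label{lem:transfer}
The relation $\rightsquigarrow$ is stable under substitution. If
$\varphi\rightsquigarrow\varphi'$, then for any predicate $\psi$ we have
\[
(\psi\Rightarrow\varphi)\rightsquigarrow(\psi\Rightarrow\varphi'),\qquad
(\psi\vee\varphi)\rightsquigarrow(\psi\vee\varphi'),\qquad
(\forall y.\varphi)\rightsquigarrow(\forall y.\varphi').
\]
\end{lemma}

\begin{proof}
Stability under substitution is immediate. In each remaining case, let $t$ be
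actual for the left side and potential for the right side.

For implication, an actual realizer $s$ of $\psi$ is also potential. Hence $ts$
is actual for $\varphi$ and potential for $\varphi'$, and so actual for
$\varphi'$.

For disjunction, there is nothing to prove if $t=\inl s$ with $s$ actual for
$\psi$. Otherwise $t=\inr s$ with $s$ actual for $\varphi$. This term is neither
$\err$ nor of the form $\inl s'$, and $\inr$ is injective. So $s$ is potential
for $\varphi'$, and therefore actual for it.

For the quantifier, $t$ lies in $\varphi^+(z,y)\cap\varphi'^-(z^-,y^-)$ for
every $y\in Y^+$, and hence in $\varphi'^+(z,y)$.
\end{proof}

\begin{lemma}\label{lem:rank-transfer}
For all $\beta,\beta'<\kappa$ we have $R_\beta\rightsquigarrow R_{\beta'}$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $\beta'$ at once. Let
$t\in R_\beta^+(x)\cap R_{\beta'}^-(x^-)$. Then $t=\inr s$ with
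$s\in Q_\gamma^+(x)$ for some $\gamma<\beta$. Since $t\ne\err$ and $\inr$ is
injective, we also have $s\in Q_{\gamma'}^-(x^-)$ for some $\gamma'<\beta'$. The
induction hypothesis gives $R_\gamma\rightsquigarrow R_{\gamma'}$, so
$Q_\gamma\rightsquigarrow Q_{\gamma'}$ by Lemma~\ref{lem:transfer}. Thus
$s\in Q_{\gamma'}^+(x)$ and $t\in R_{\beta'}^+(x)$.
\end{proof}

The next lemma is the central step. It concerns arbitrary relations in $\E$,
although its proof uses only the regularity of $\kappa$ in $M$.

\begin{lemma}[Bounding]\label{lem:bounding}
The following holds in $\E$. For $z\subseteq D\times D$ write
\[
B_\beta(z,x)\quad=\quad\forall y.\,\bigl(z(x,y)\Rightarrow R_\beta(y)\bigr).
\]
For every $z$ and every $\alpha\in K$ there exists $\delta\in K$ such that, for
all names $x$,
\[
(\lev x<\alpha)\wedge\exists\beta.\,B_\beta(z,x)
\quad\Rightarrow\quad
\exists\beta.\,\bigl(\beta<\delta\wedge B_\beta(z,x)\bigr).
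\]
\end{lemma}

\begin{proof}
By \ax{E3} we may let $z$ range over $Z=\Sigma^{D\times D}$.
Lemmas~\ref{lem:transfer} and~\ref{lem:rank-transfer} give
$B_\beta\rightsquigarrow B_{\beta'}$ for all $\beta,\beta'$.

Work for a moment in $M$, and fix $c\in Z^-$ and $\alpha<\kappa$. There are
fewer than $\kappa$ pairs $(a,t)\in D^-_{<\alpha}\times\Lambda$. By regularity
there is a least $\delta(c,\alpha)<\kappa$ such that, for all such pairs,
\begin{equation}\label{eq:bound}
t\in\bigcup_{\beta<\kappa}B_\beta^-(c,a)
\quad\Longrightarrow\quad
t\in\bigcup_{\beta<\delta(c,\alpha)}B_\beta^-(c,a).
\end{equation}
The function $\delta$ belongs to $M$. Since $K^+=K^-$, it determines a morphism
$Z\times K\to K$ in $\G$, whose actual part is
$(z,\alpha)\mapsto\delta(z^-,\alpha)$. We claim that, with this $\delta$, the
required implication is realized by
\[
u\mapsto(\fst u)\,\langle\id,\snd u\rangle.
\]

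Let $u$ be a potential realizer of the hypothesis at $(c,\alpha,a)$, and put
$t=\snd u$. If $\fst u=\err$, the result is $\err$. Otherwise $\fst u=\id$ and
$a\in D^-_{<\alpha}$. By~\eqref{eq:bound} there is $\beta'<\delta(c,\alpha)$
with $t\in B_{\beta'}^-(c,a)$. The result $\langle\id,t\rangle$ is then
potential for the conclusion, with witness $\beta'$.

Now let $u$ be actual at $(z,\alpha,x)$. Then $\fst u=\id$, and
$t\in B_\beta^+(z,x)$ for some $\beta$. The previous paragraph supplies
$\beta'<\delta(z^-,\alpha)$ with $t\in B_{\beta'}^-(z^-,x^-)$. Since
$B_\beta\rightsquigarrow B_{\beta'}$, we obtain $t\in B_{\beta'}^+(z,x)$. So
$\langle\id,t\rangle$ is actual for the conclusion.
\end{proof}

\subsection{The extensional quotient}

We have no further need of realizers. This subsection takes place in the
internal language of $\E$.

\begin{construction}
For a relation $\sim$ on $D$, let $\Psi(\sim)$ relate $x$ to $y$ when
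$\lab x=\lab y$, $\flag x=\flag y$, and
\[
\forall x'\mem x.\,(\flag x\vee\exists y'\mem y.\,x'\sim y')
\ \wedge\
\forall y'\mem y.\,(\flag x\vee\exists x'\mem x.\,x'\sim y').
\]
The operator $\Psi$ is monotone; let $\approx$ be its greatest fixed point. The
relations with ${\sim}\subseteq\Psi(\sim)$ include equality and are closed under
converse and composition, so $\approx$ is an equivalence relation. Define
\[
W=D/{\approx},\qquad W_\beta=\{[x]\mid\lev x<\beta\}.
\]
Call $S\subseteq W$ \emph{bounded} if $S\subseteq W_\beta$ for some $\beta\in K$.
\end{construction}

\begin{lemma}\label{lem:rank}
We have $R_\beta(x)$ if and only if $[x]\in W_\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, which is justified by Lemma~\ref{lem:induction}.

Suppose $R_\beta(x)$. By Lemma~\ref{lem:unfold} there is $\gamma<\beta$ with
$Q_\gamma(x)$. Lemma~\ref{lem:comprehension} gives a name $y$ of level $\gamma$,
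with the label and flag of $x$, such that
\[
y'\mem y\quad\Leftrightarrow\quad
\lev y'<\gamma\ \wedge\ \exists x'\mem x.\,x'\approx y'.
\]
For $x'\mem x$ we have $\flag x\vee R_\gamma(x')$. In the second case the
induction hypothesis gives $y'\approx x'$ of level below $\gamma$, and then
$y'\mem y$. Conversely, every $y'\mem y$ is equivalent to some $x'\mem x$. Hence
$x\approx y$ and $[x]\in W_\beta$.

Suppose instead that $x\approx y$ with $\gamma=\lev y<\beta$. For $x'\mem x$,
either $\flag x$ holds or $x'$ is equivalent to some $y'\mem y$. In the latter
case $[x']\in W_\gamma$, so $R_\gamma(x')$ by the induction hypothesis. Thus
$Q_\gamma(x)$, and Lemma~\ref{lem:unfold} gives $R_\beta(x)$.
\end{proof}

\begin{proposition}\label{prop:coding}
The object $W$ with its bounded subsets carries a bounded coding, and $X$ is
small for $\U_W$.
\end{proposition}

\begin{proof}
Axiom \ax{B1} holds because $<$ is transitive and any two elements of $K$ have a
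common strict upper bound.

For \ax{B2}, let $S\subseteq W_\alpha$ and $T:S\to\B$. Apply
Lemma~\ref{lem:bounding} to $\alpha$ and the relation
\[
z(x,y)\quad\Leftrightarrow\quad [x]\in S\wedge[y]\in T([x]),
\]
obtaining $\delta$. Each $w\in S$ is $[x]$ for some $x$ of level below $\alpha$.
By Lemma~\ref{lem:rank}, the statement $B_\beta(z,x)$ says that
$T(w)\subseteq W_\beta$. This holds for some $\beta$, and therefore for some
$\beta<\delta$. So $\bigcup_{w\in S}T(w)\subseteq W_\delta$.

Say that $x$ \emph{names} the triple $(\ell,p,S)$ if $\lab x=\ell$, $\flag x=p$
and $\{[y]\mid y\mem x\}=S$. If $S\subseteq W_\beta$, then the triple has a name
of level $\beta$, by Lemma~\ref{lem:comprehension} applied to
$\{y\mid[y]\in S\}$. Since $\approx$ is a fixed point of $\Psi$, names of
$(\ell,p,S)$ and $(\ell',q,T)$ are equivalent exactly when $\ell=\ell'$ and the
condition displayed in \ax{B3} holds. In particular, each triple with $S$
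bounded determines a unique element $n(\ell,p,S)$ of $W$.

Put $\code{S}_p=n(\ell_0,p,S)$. We have just checked \ax{B3}. If
$T\subseteq S\subseteq W_\beta$, then $\code{T}_p\in W_{\beta+1}$, which gives
\ax{B4}. Finally, $\ell\mapsto n(\ell,\bot,\emptyset)$ is an injection from $X$
into $W_1$, so it is a chart for $X\to1$.
\end{proof}

\subsection{A cumulative hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Proposition~\ref{prop:sheaves}. For part (1), let $f:A\to I$ be a
map of $\E$. By \ax{E2}, the object $A+\N$ is a subquotient of some $\Delta X$.
As $\Delta$ preserves monomorphisms, we may replace $X$ by $X+1$, which has a
global element. Proposition~\ref{prop:coding} and Theorem~\ref{thm:coding} give
a strict universe in which $\Delta X$ is small. By Lemma~\ref{lem:small}, the
objects $A$ and $\N$ are small and $f$ belongs to the universe.

Given a strict universe $(\U_n,\pi_n:E_n\to U_n)$, choose a strict universe
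$(\U_{n+1},\pi)$ in which $E_n+U_n$ is small. Then $\pi_n\in\U_{n+1}$, so there
is a cartesian square $\pi_n\to\pi$. Let
$\pi_{n+1}=\pi\times\Omega^{U_n}$. This is a pullback of $\pi$, and it satisfies
\ax{U5} and \ax{U8} because $\Omega^{U_n}$ is injective. Pairing the square
$\pi_n\to\pi$ with the singleton map $U_n\to\Omega^{U_n}$ gives a cartesian
monomorphism $\pi_n\rightarrowtail\pi_{n+1}$.
\end{proof}

\section{Applications}\label{sec:apps}

Let $\E_\theta$ be the topos of Theorem~\ref{thm:main} for $\Sc=\Set_\theta$. We
write $\nabla:\Set_\theta\to\E_\theta$ for the inclusion of the double negation
sheaves and $\sh$ for its left adjoint.

\subsection{Universes do not lift to sheaves}

\begin{lemma}\label{lem:no-universe}
There is no universe in $\Set_\theta$ for which $\N$ is small.
\end{lemma}

\begin{proof}
Suppose there is one, with generic map $E\to U$. Small sets inject into $E$ and
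are closed under subsets, so they are the sets of cardinality less than some
$\lambda\le|E|^+<\beth_\theta$. By choice, \ax{U1} and \ax{U5}, a map belongs to
the universe just when its fibers are small. Hence $\lambda$ is uncountable, is
regular by \ax{U3}, and is a strong limit by \ax{U4}. But an inaccessible
cardinal satisfies $\lambda=\beth_\lambda>\beth_\theta$, since $\theta$ is
countable.
\end{proof}

\begin{theorem}\label{thm:no-lift}
There is an elementary topos with a cumulative hierarchy of strict universes,
all containing $\N\to1$, and an internal site that is small for all of them,
such that no universe of sheaves on that site contains $\N\to1$.
\end{theorem}

\begin{proof}
Take $\E_\theta$, and the terminal internal category with the topology
$\{p\in\Omega\mid\neg\neg p\}$. This site is small by \ax{U6}. Its sheaves form
the topos $\Set_\theta$, so Lemma~\ref{lem:no-universe} applies.
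\end{proof}

A subtopos is bounded over its base, and sheafification preserves $\N$. Thus the
lifting conjecture for \ax{U8} in~\cite[\S7.1]{GSS} is false, whatever
construction of the lifted universe is attempted. The assertion made there that
\ax{U1--6} lift to sheaves over any base also needs a further hypothesis. The
theorems of~\cite{GSS} over ZFC are unaffected.

\subsection{Realignment does not imply descent}

\begin{theorem}\label{thm:descent}
No universe in $\E_\theta$ for which $\N$ and $\Omega$ are small satisfies
\ax{U7}.
\end{theorem}

\begin{proof}
Suppose $\U$ does, with generic map $\pi:E\to U$. Let $\U'$ be the class of maps
$f$ in $\Set_\theta$ with $\nabla f\in\U$. It satisfies \ax{U1--4}, because
$\nabla$ preserves finite limits and dependent products. It contains $\N\to1$,
because $\nabla\N$ embeds in
$\nabla(2^\N)\cong\Omega_{\neg\neg}^\N\subseteq\Omega^\N$.

We claim that $f:A\to I$ is in $\U'$ whenever all its fibers are small for
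$\U'$. Let $C\to\nabla I$ be the object of triples consisting of $i\in\nabla I$,
$u\in U$ and an isomorphism $(\nabla A)_i\cong E_u$. Let
$m:J\rightarrowtail\nabla I$ be its image. Every element of $I$ lifts to a
global element of $C$, so $\sh J=I$ and $m$ is dense. The pullback of
$m^*\nabla f$ along $C\twoheadrightarrow J$ is a pullback of $\pi$, so
$m^*\nabla f\in\U$ by descent. As $\nabla f$ is a map of sheaves and $m$ is
dense, we have $\nabla f\cong m_*m^*\nabla f$. This lies in $\U$ by \ax{U2} and
\ax{U4}, proving the claim.

Every $f\cong\sh\nabla f$ in $\U'$ is a pullback of $\sh\pi$. By the claim, the
restriction of $\sh\pi$ to its small fibers is therefore generic for $\U'$. This
contradicts Lemma~\ref{lem:no-universe}.
\end{proof}

\subsection{Internal models of IZF}

\begin{definition}
A \emph{full model of IZF} in a topos is an object $V$ with a binary relation
$\in$ that satisfies the axioms of IZF in the internal logic, and such that,
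internally, every subset of an extension $\bar x=\{y\mid y\in x\}$ is again an
extension.
\end{definition}

Fullness says that the power sets of the model are those of the topos. It holds
for the models of IZF produced by algebraic set theory~\cite{JM}. We require
collection only for first-order formulas of set theory.

\begin{theorem}\label{thm:izf}
The topos $\E_\theta$ has no full model of IZF.
\end{theorem}

\begin{proof}
We first recall how double negation sheafification acts on formulas. It
preserves $\wedge$, $\neg$, $\Rightarrow$ and $\exists$, and satisfies
$\sh(\forall y.\varphi)\subseteq\forall y.\,\sh\varphi$. Moreover, every subset
of $\sh Y$ is the sheafification of a subobject of $Y$. Hence a quantifier over
$\sh(\Omega^Y)$ reaches all subsets of $\sh Y$.

Suppose $V$ is a full model. For $x$ in $\sh V$, let $A_x\subseteq\sh V$ be its
extension under the relation $\sh(\in)$. We prove by induction on
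$\alpha\le\theta$ that some $A_x$ has cardinality at least $\beth_\alpha$. At
$\alpha=\theta$ this contradicts $\sh V\in\Set_\theta$.

By fullness, the set $\omega$ of the model satisfies induction for all subsets.
So $\bar\omega\cong\N$ and $A_\omega$ is infinite, which settles $\alpha=0$.

For $\alpha>0$, choose a well-ordering $\prec$ of type $\alpha$ on a subset of
$\N$, and write $|n|$ for the position of $n$. Consider the following
second-order statement $\psi(n,x)$:
\begin{quote}
The number $n$ is in the domain of the ordering, and there are Dedekind infinite
subsets $F_m\subseteq\bar x$ for $m\preceq n$ with the following property.
Whenever $k\prec m\preceq n$, there is a relation $H$ such that every subset of
$F_k$ has the form $\{y\in F_k\mid H(y,z)\}$ for some $z\in F_m$.
\end{quote}
Classically, for $n$ in the domain, this says $|\bar x|\ge\beth_{|n|}$. Write
$\psi$ using only $\wedge$, $\neg$ and $\exists$, with its first-order
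quantifiers restricted to $\N$ and $\bar x$. Interpret it in $\E_\theta$,
pulling the ordering and its domain back along $\N\to\nabla\N$. By the first
paragraph, $(n,x)$ belongs to $\sh\psi$ just when $n$ is in the domain and
$|A_x|\ge\beth_{|n|}$.

By fullness, $\psi$ is equivalent to a first-order formula over $V$ with
parameters. Separate the set $\{n\in\omega\mid\exists x.\psi(n,x)\}$, collect
witnesses, and take their union $u$ and its power set $v$. This shows internally
that there exist $u,v$ with
\begin{gather*}
\forall n.\,\bigl(\exists x.\psi(n,x)\Rightarrow
\exists x.(\bar x\subseteq\bar u\wedge\psi(n,x))\bigr),\\
\forall S\subseteq V.\ \exists z\in\bar v.\ \bar z=S\cap\bar u.
\end{gather*}
The universal quantifiers here occur only positively. So there are $u,v$ in
$\sh V$ for which both statements hold after sheafification. The first, with the
induction hypothesis, gives $|A_u|\ge\beth_\beta$ for all $\beta<\alpha$. The
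second gives $|A_v|\ge2^{|A_u|}\ge\beth_\alpha$.
\end{proof}

\subsection{Independence of Borel determinacy}

The weakness of strict universes is visible already in second-order arithmetic.
We regard Borel determinacy as a sentence of that language, using Borel codes.
Write $\mathrm{ZFC}^-$ for ZFC without the power set axiom, formulated with
collection. We use the following theorem of Friedman~\cite{Fri}, sharpened by
Martin (see~\cite{Hac}), in its form relative to a real.

\begin{proposition}[Friedman, Martin]\label{prop:friedman}
Let $\alpha$ be an ordinal recursive in a real $r$, and let $\gamma$ be least
such that $L_\gamma[r]$ satisfies $\mathrm{ZFC}^-$ together with ``$V_\alpha$
exists''. Then Borel determinacy fails in $L_\gamma[r]$.
\end{proposition}

\begin{corollary}
There is a topos with a natural numbers object in which every map belongs to a
cumulative hierarchy of strict universes, and in which the negative translation
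of Borel determinacy is false.
\end{corollary}

\begin{proof}
Choose a real $r$ that computes a copy of $(M,\in)$ and a well-ordering of type
$\theta+1$. Let $N=L_\gamma[r]$ be the model of
Proposition~\ref{prop:friedman} for $\alpha=\theta+1$. By the Mostowski
collapse, $M$ belongs to $N$ and is countable there.

The construction of $\E_\theta$ forms power sets only of sets smaller than
$\beth_\theta$, so it can be carried out in $N$. A universe is determined by its
generic map. Hence being a topos in which every map lies in a strict universe is
an elementary property, and the resulting category really has it. Cumulative
hierarchies follow as in the proof of Theorem~\ref{thm:main}.

The double negation sheaves of this topos form the category $\Set_\theta$ of
$N$, which has the same reals as $N$ and so refutes Borel determinacy. The
negative translation of a sentence of second-order arithmetic has the same truth
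value in a topos as the sentence has in its double negation sheaves.
\end{proof}

\section{Conclusions and future work}

A topos can satisfy the universe axiom, with realignment and cumulativity, while
having no inaccessible cardinal in its classical part. Axioms \ax{U1--6} and
\ax{U8} are enough to interpret type theory with cumulative universes. They are
not enough to form universes of sheaves or full models of IZF, so a constructive
version of the main theorem of~\cite{GSS} must assume more of its base.
Theorem~\ref{thm:descent} shows that adding descent excludes our counterexample.

\subsection{The question of consistency strength}

We have not determined the consistency strength of a topos with a universe. Our
construction assumes $M$, and the consistency of ZF is true in $\E$ and
$\E_\theta$. In particular, Theorem~\ref{thm:izf} does not exclude models of IZF
that fail to be full. We do not know whether intuitionistic higher-order
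arithmetic with a universe proves the consistency of ZF. A negative answer by
the present method would require a source of potential realizers that supports
Lemma~\ref{lem:bounding} and can be constructed in a weaker theory.

\begin{thebibliography}{99}

\bibitem{BM} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic
set theory III: sheaves. \emph{Proc. London Math. Soc.} 105 (2012).

\bibitem{Car} M.~Carneiro. CIC + EM $\vdash$ Con(ZF): the consistency of ZF in
type theory with excluded middle and no choice. arXiv:2609.23143, 2026.

\bibitem{Fri} H.~Friedman. Higher set theory and mathematical practice.
\emph{Ann. Math. Logic} 2 (1971).

\bibitem{FS} H.~Friedman and A.~\v{S}\v{c}edrov. The lack of definable witnesses
and provably recursive functions in intuitionistic set theories. \emph{Adv.
Math.} 57 (1985).

\bibitem{GSS} D.~Gratzer, M.~Shulman and J.~Sterling. Strict universes for
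Grothendieck topoi. arXiv:2202.12012, 2022.

\bibitem{Hac} S.~Hachtman. Calibrating determinacy strength in levels of the
Borel hierarchy. \emph{J. Symbolic Logic} 82 (2017).

\bibitem{HS} M.~Hofmann and T.~Streicher. Lifting Grothendieck universes.
Unpublished note, 1997.

\bibitem{HJP} J.~M.~E. Hyland, P.~T. Johnstone and A.~M. Pitts. Tripos theory.
\emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980).

\bibitem{JM} A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}. Cambridge
University Press, 1995.

\bibitem{Kre} G.~Kreisel. Interpretation of analysis by means of constructive
functionals of finite types. In \emph{Constructivity in Mathematics},
North-Holland, 1959.

\bibitem{McC} C.~McCarty. Realizability and recursive set theory. \emph{Ann.
Pure Appl. Logic} 32 (1986).

\bibitem{vO97} J.~van Oosten. The modified realizability topos. \emph{J. Pure
Appl. Algebra} 116 (1997).

\bibitem{vO08} J.~van Oosten. \emph{Realizability: An Introduction to its
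Categorical Side}. Elsevier, 2008.

\bibitem{OP} I.~Orton and A.~M. Pitts. Axioms for modelling cubical type theory
in a topos. In \emph{Computer Science Logic}, 2016.

\bibitem{PT} P.-M. P\'edrot and N.~Tabareau. Failure is not an option: an
exceptional type theory. In \emph{European Symposium on Programming}, 2018.

\bibitem{Pit} A.~M. Pitts. Tripos theory in retrospect. \emph{Math. Structures
Comput. Sci.} 12 (2002).

\bibitem{Shu} M.~Shulman. The univalence axiom for elegant Reedy presheaves.
\emph{Homology Homotopy Appl.} 17 (2015).

\bibitem{Str} T.~Streicher. Universes in toposes. In \emph{From Sets and Types
to Topology and Analysis}, Oxford University Press, 2005.

\bibitem{Swa} A.~Swan. Separating path and identity types in presheaf models of
univalent type theory. arXiv:1808.00920, 2018.

\end{thebibliography}

\end{document}
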